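\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{On the speed of a cookie random walk\\ in a stationary random environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a one-dimensional cookie random walk which, at sites where no cookie is left, moves as a random walk in a stationary ergodic environment. The cookie stacks are i.i.d.\ and bounded, and the cookies may have either sign. We show that the speed is positive if and only if an explicit series converges. The speed is then the inverse of this series, up to a constant factor that does not depend on the environment. No mixing, moment or uniform ellipticity assumption is made on the environment. The criterion contains that of Basdevant and Singh for cookie walks and that of Solomon and Alili for walks in random environment. Among i.i.d.\ conductances $c_x$, for instance, the speed is positive exactly when the mean drift per stack exceeds $2$ and both $c_0$ and $c_0^{-2}$ are integrable.
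\end{abstract}

{\small\noindent\textbf{A.M.S. Classification.} 60K35, 60K37, 60J80}

\section{Introduction}

The excited random walk of Benjamini and Wilson \cite{BW} receives a push on its first visit to each site. Zerner \cite{Ze} allowed several pushes per site and called them cookies. In dimension one, Basdevant and Singh \cite{BS} found when finitely many cookies per site give a positive speed to the simple symmetric random walk. We answer the same question when the simple random walk is replaced by an arbitrary nearest neighbour walk in a stationary ergodic environment.

Informally, each site $x\in\Z$ carries a number $\omega_x\in(0,1)$ and a stack of $M_x$ cookies with strengths $p_{x,1},\dots,p_{x,M_x}\in[0,1]$. A walker standing at $x$ obeys two rules.
\begin{itemize}
\item If the stack is not empty, it removes the top cookie and steps to the right with probability equal to the strength of that cookie.
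\item If the stack is empty, it steps to the right with probability $\omega_x$.
\end{itemize}
We call $\omega=(\omega_x)_{x\in\Z}$ the \emph{background}.

Formally, given the background and the stacks, $X=(X_n)_{n\ge0}$ is the nearest neighbour process started from $0$ which, on its $i$-th visit to $x$, jumps to $x+1$ with conditional probability $p_{x,i}$ if $i\le M_x$ and $\omega_x$ if $i>M_x$. We write $\P$ for the joint law of all these objects, and $\P_\omega$ for the conditional law given the background alone. We assume throughout that
\begin{itemize}
\item the background is stationary and ergodic;
\item the stacks are i.i.d.\ and independent of $\omega$, and $M_x\le M$ for some integer $M\ge1$;
\item the stacks are weakly elliptic:
\begin{equation}\label{ell}
\kappa:=\E\Big[\un_{\{M_0=M\}}\prod_{i=1}^{M_0}(1-p_{0,i})\Big]>0
\quad\text{and}\quad
\E\Big[\un_{\{M_0=M\}}\prod_{i=1}^{M_0}p_{0,i}\Big]>0 .
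\end{equation}
\end{itemize}
Some condition like \eqref{ell} is needed, since $X_n=n$ when every first cookie has strength $1$. The mean drift stored in a stack is
\[
\delta=\E\Big[\sum_{i=1}^{M_0}(2p_{0,i}-1)\Big];
\]
the parameter $\alpha$ of \cite{BS} is $\delta-1$. The background enters through the resistances
\[
\rho_x=\frac{1-\omega_x}{\omega_x},\qquad r_0=1,\qquad r_k=\rho_1\cdots\rho_k,\qquad
R_{j,k}=r_j+\dots+r_k,\qquad R_k=R_{0,k}.
\]

Let $v=\lim X_n/n$ denote the speed. Two special cases of the model are classical.
\begin{itemize}
\item \emph{Flat background, $\omega_x\equiv\frac12$.} For identical stacks with strengths in $[\frac12,1)$, Basdevant and Singh \cite{BS} proved that $v>0$ if and only if $\delta>2$. This confirmed a conjecture of Mountford, Pimentel and Valle \cite{MPV}. Kosygina and Zerner \cite{KZ08} extended the criterion to bounded i.i.d.\ stacks with cookies of both signs.
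\item \emph{No cookies.} Here $v>0$ if and only if $\sum_k\E[r_k]<\infty$. This is due to Solomon \cite{So} for i.i.d.\ backgrounds and to Alili \cite{Al} for ergodic ones.
\end{itemize}
Other extensions of the first criterion treat stacks generated by a Markov chain \cite{KP} and stacks which are Markovian in space \cite{Tr}; see also the survey \cite{KZ13}. The work closest to ours is that of Bauernschubert, who studied recurrence \cite{Ba13} and speed \cite{Ba15} for an i.i.d.\ background perturbed by a random number of cookies of strength one. Such cookies do not satisfy \eqref{ell}, so her results and ours do not contain each other.

To state our criterion, define $\mu_0,\mu_1,\dots$ successively by
\begin{equation}\label{mu}
\sum_{j=0}^k\frac{\mu_j}{R_{j,k}}=1\qquad(k\ge0).
\end{equation}
We shall see that $0<\mu_k\le r_k$. For $\beta\in\R$, set
\[
a_k(\beta)=
\begin{cases}
r_k&\text{if }\beta<1,\\
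\mu_k&\text{if }\beta=1,\\
r_k\,(r_k/R_k)^{\beta-1}&\text{if }\beta>1,
\end{cases}
\qquad\qquad
\Sigma(\beta)=\sum_{k\ge0}\E[a_k(\beta)]\in[1,\infty].
\]

\begin{theo}\label{main}
The ratio $X_n/n$ converges $\P$-almost surely to a constant $v$, and
\[
v>0\quad\Longleftrightarrow\quad\Sigma(\delta)<\infty .
\]
More precisely, there is a constant $C$, depending only on $(M,\delta,\kappa)$ and not on the law of the background, such that
\[
\frac{1}{C\,\Sigma(\delta)}\le\max(v,0)\le\frac{C}{\Sigma(\delta)}\qquad(\text{with }1/\infty=0).
\]
\end{theo}

The criterion for $v<0$ follows by reflection. For the flat background and $\delta>1$, the series is $\sum_k(k+1)^{1-\delta}$, which gives the threshold $2$ of \cite{BS,KZ08}. For $\delta<1$ it is the series of Solomon and Alili. Thus cookies with $\delta<1$, even strongly negative ones, can neither create nor destroy a positive speed.

Our second theorem evaluates the criterion for several classes of backgrounds. We say that $\omega$ is \emph{given by conductances} $c_x\in(0,\infty)$ if $\omega_x=c_x/(c_{x-1}+c_x)$ for all $x$.

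\begin{theo}\label{cases}
\begin{enumerate}
\item[(a)] If $\omega$ is given by stationary ergodic conductances which are bounded away from $0$ and $\infty$, then $v>0$ if and only if $\delta>2$.
\item[(b)] If $\log\rho_0$ is integrable and $\E[\log\rho_0]\ge0$, then $v>0$ implies $\delta>2$.
\item[(c)] If $\omega$ is given by i.i.d.\ conductances, then
\[
v>0\quad\Longleftrightarrow\quad\delta>2,\quad\E[c_0]<\infty\quad\text{and}\quad\E[c_0^{-2}]<\infty .
\]
\item[(d)] If the $\omega_x$ are i.i.d.\ and not almost surely equal to $\frac12$, then $v>0$ if and only if $\E[\rho_0]<1$, whatever the value of $\delta$.
\item[(e)] For every $\gamma\in(1,2)$ there is a background for which $v>0$ if and only if $\delta>\gamma$.
\end{enumerate}
\end{theo}

We do not treat unbounded or dependent stacks. For general stationary stacks, $\delta$ does not determine whether $v>0$ even on the flat background \cite[Section 5]{KZ13}, so Theorem \ref{main} cannot hold there as stated.

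In Section 2 we express the speed through a branching process with migration, following Kesten, Kozlov and Spitzer \cite{KKS} and \cite{BS}. In our setting the offspring law of this process changes with every generation, so the functional equation analysed in \cite{BS} is not available. In Section 3 we estimate its mean by martingale methods, uniformly over all backgrounds, and deduce Theorem \ref{main}. Theorem \ref{cases} is proved in Section 4.

\section{A branching process with migration in a random environment}

Given the background and the stacks, let $(B_{x,i})_{x\in\Z,\,i\ge1}$ be independent Bernoulli variables, with parameter $p_{x,i}$ for $i\le M_x$ and $\omega_x$ for $i>M_x$. We let $X$ jump to the right on its $i$-th visit to $x$ exactly when $B_{x,i}=1$. Almost surely, each sequence $B_x=(B_{x,i})_{i\ge1}$ contains infinitely many zeros and infinitely many ones.

Under $\P_\omega$ the sequences $B_x$ are independent. Under $\P$ they form a stationary ergodic family, since they are a factor of the product of $\omega$ with an independent i.i.d.\ sequence.

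Let $S_x$ and $F_x$ be the numbers of ones and of zeros among $B_{x,1},\dots,B_{x,M_x}$. Their joint law under $\P_\omega$ depends neither on $x$ nor on $\omega$. With $\sigma=\E[S_0]$ and $\varphi=\E[F_0]$, we have
\[
\sigma-\varphi=\delta,\qquad\P_\omega\{S_x=0,\ F_x=M\}=\kappa .
\]
For integers $z,u\ge0$, let $\Phi_x(z)$ be the number of zeros before the $(z+1)$-th one in $B_x$. Let $\Psi_x(u)$ be the number of ones before the $u$-th zero, with $\Psi_x(0)=0$.

\begin{lem}\label{step}
\begin{enumerate}
\item[(i)] The maps $\Phi_x$ and $\Psi_x$ are non-decreasing, and $\Phi_x(z)\ge u$ if and only if $\Psi_x(u)\le z$.
\item[(ii)] For all $z$, we have $\E_\omega[\Phi_x(z)]\le M+\rho_x(z+1)$. For $z\ge M$, the variable $\Phi_x(z)$ has the law of $F_x+G_1+\dots+G_{z+1-S_x}$ under $\P_\omega$. Here the $G_i$ are i.i.d., independent of $(S_x,F_x)$, with mean $\rho_x$ and variance $\rho_x(1+\rho_x)$.
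\item[(iii)] For $u\ge M$ and $s\in[0,1]$, with the convention $0^0=1$,
\begin{equation}\label{pgf}
\E_\omega\big[s^{\Psi_x(u)}\big]=\E_\omega\big[s^{S_x}\,\hat s^{\,u-F_x}\big],
\qquad\text{where}\quad\hat s=\frac1{1+(1-s)/\rho_x}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For $u\ge1$, both conditions in (i) say that the $u$-th zero precedes the $(z+1)$-th one. For $u=0$ both hold.

After the stack, the number of zeros before each new one is geometric with mean $\rho_x$. At most $z+1$ ones are needed after the stack, and exactly $z+1-S_x$ are needed if $z\ge M$. This gives (ii).

If $u\ge M$, all the ones of the stack precede the $u$-th zero, and $u-F_x\ge0$ further zeros are needed. The number of ones before each of them has generating function $(1-\omega_x)/(1-\omega_xs)=\hat s$. This gives (iii).
\end{proof}

For $N\in\Z$, define $(Z_k^N)_{k\le N}$ by
\[
Z_N^N=0,\qquad Z_{k-1}^N=\Phi_k(Z_k^N).
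\]
By Lemma \ref{step}(ii), this is a branching process with migration, run from right to left. Since $Z_k^N$ is non-decreasing in $N$, it has a limit $Z_k\in[0,\infty]$. The sequence $(Z_k)_{k\in\Z}$ is stationary and ergodic under $\P$.

The next statement is the analogue of \cite[Corollary 2.3]{BS}. We give the proof because transience is not assumed here.

\begin{prop}\label{speed}
The ratio $X_n/n$ converges almost surely to a constant $v$, and
\[
\max(v,0)=\frac1{1+2\E[Z_0]} .
\]
\end{prop}

\begin{proof}
Let $T_N$ be the hitting time of $N$, and let $J_k(t)$ be the number of jumps from $k+1$ to $k$ up to time $t$. Fix $N\ge0$ and a finite $t\le T_{N+1}$. We claim that
\begin{equation}\label{cross}
J_k(t)\le Z_k^N\quad\text{for all }k\le N,\qquad\text{with equality if $t=T_{N+1}$ and $k\ge0$.}
\end{equation}
Clearly $J_N(t)=0$. For $k\le N$, the walk has made at most $J_k(t)+1$ jumps from $k$ to $k+1$. If it has made exactly that many, its last departure from $k$ was to the right. Hence $J_{k-1}(t)\le\Phi_k(J_k(t))$, with equality in the latter case. That case occurs when $t=T_{N+1}$ and $k\ge0$. Downward induction on $k$ gives \eqref{cross}.

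When $T_{N+1}$ is finite, it equals $N+1+2\sum_{k\le N}J_k(T_{N+1})$. Whether or not it is finite, we therefore have, for every $L\ge0$,
\[
T_{N+1}\ge N+1+2\sum_{k=0}^{N-L}Z_k^{k+L}.
\]
The ergodic theorem, followed by the limit $L\to\infty$, gives $\liminf T_N/N\ge1+2\E[Z_0]$. If $\E[Z_0]=\infty$, it follows that $\limsup X_n/n\le0$.

Suppose now that $\E[Z_0]<\infty$. Then $Z_1$ is finite, $Z_0=\Phi_1(Z_1)$, and $Z_1$ is independent of $B_1$ under $\P_\omega$. So \eqref{ell} gives $\P\{Z_0=0\}>0$. By ergodicity there is almost surely some $k_0<0$ with $Z_{k_0}=0$, and by \eqref{cross} the walk never visits $k_0$. If one site were visited infinitely often, so would be its neighbours, and then all sites. Therefore $X_n\to+\infty$ and
\[
T_{N+1}\le N+1+2\sum_{k=k_0}^NZ_k .
\]
Thus $T_N/N\to1+2\E[Z_0]$. Since $|X_n-N|\le T_{N+1}-T_N=o(N)$ for $T_N\le n<T_{N+1}$, we get $X_n/n\to1/(1+2\E[Z_0])$.

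The walk $-X$ satisfies the same assumptions as $X$. Hence either one of $X$ and $-X$ has a positive constant speed, or $X_n/n\to0$.
\end{proof}

We shall also use the forward process of \cite{KZ08}, defined by $V_0=u$ and $V_k=\Psi_k(V_{k-1})$. Write $\P_\omega^u$ for its law given $\omega$. By Lemma \ref{step}(i), the events $\{Z_0^N\ge u\}$ and $\{V_N=0\}$ coincide. Consequently
\begin{equation}\label{dual}
1+\E_\omega[Z_0^N]=\sum_{u\ge0}\P_\omega^u\{V_N=0\}.
\end{equation}

\section{Study of $Z_0$}

In this section the background is an arbitrary fixed element of $(0,1)^\Z$. Constants denoted by $C$ may change from line to line and depend only on $(M,\delta,\kappa)$. Those denoted by $C_\beta$ may also depend on $\beta$.

\begin{prop}\label{key}
For every background $\omega$ and every $\beta\ge\delta$,
\[
\frac1{C_\beta}\sum_{k\ge0}a_k(\beta)\;\le\;1+\E_\omega[Z_0]\;\le\;C\sum_{k\ge0}a_k(\delta).
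\]
\end{prop}

Theorem \ref{main} follows by taking $\beta=\delta$, averaging over $\omega$ and applying Proposition \ref{speed}.

We first record two elementary facts. If $f\ge0$ is non-increasing on $(0,\infty)$ and $0\le k\le m$, then
\begin{equation}\label{int}
\sum_{j=k}^{m-1}r_jf(R_{j,m})\le\int_{r_m}^{R_{k,m}}f,
\qquad
\sum_{j=k+1}^{m}r_jf(R_{k,j})\le\int_{r_k}^{R_{k,m}}f .
\end{equation}
Next, $\mu_0=1$, and subtracting two consecutive equations of \eqref{mu} gives
\[
\frac{\mu_k}{r_k^2}=\sum_{j<k}\frac{\mu_j}{R_{j,k-1}R_{j,k}}\qquad(k\ge1).
\]
Hence every $\mu_k$ is positive. It then follows from \eqref{mu} that $\mu_k\le r_k$, and from the last display that
\begin{equation}\label{hardy}
\sum_{j=0}^k\frac{\mu_j}{R_{j,k}^2}\le\frac{2\mu_k}{r_k^2}\qquad(k\ge0).
\end{equation}

\subsection{The lower bound}

If $\beta\le0$, then $a_k(\beta)=a_k(\frac12)$, so we may assume that $\beta>0$. Fix $N\ge0$ and define $w_N,w_{N-1},\dots,w_0$ successively by
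\begin{equation}\label{eqm}
\sum_{m=k}^Nw_m\Big(\frac{r_m}{R_{k,m}}\Big)^\beta=1\qquad(0\le k\le N).
\end{equation}
Since $R_{k,m}>R_{k+1,m}$, downward induction shows that $0\le w_k\le1$. Set
\[
W_N=\sum_{m=0}^Nw_m\,r_m^\beta R_m^{1-\beta}.
\]
The weights $w_m$ play the role of an equilibrium measure, as in the capacity estimates for hitting probabilities of \cite{BPP}. They will multiply generating functions taken along orbits of the maps $s\mapsto\hat s$. For the flat background, such orbits are the main tool of \cite{BS}.

\begin{lem}\label{low1}
We have $1+\E_\omega[Z_0^{N+1}]\ge\kappa^2W_N$.
\end{lem}

\begin{proof}
For $s\in[0,1]$, put $g_s(u)=s^u/\max(\kappa,s^\sigma)$, so that $s^u\le g_s(u)\le1/\kappa$. Let $u\ge M$. By Jensen's inequality, the right side of \eqref{pgf} is at least $s^\sigma\hat s^{\,u-\varphi}$. By restricting to the event $\{S_x=0,F_x=M\}$, it is also at least $\kappa\hat s^{\,u-M}\ge\kappa\hat s^{\,u-\varphi}$. Therefore
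\begin{equation}\label{sub}
\E_\omega\big[g_s(\Psi_x(u))\big]\ge\hat s^{\,u-\varphi}=\hat s^{\,\delta}\,\hat s^{\,u-\sigma}\ge\hat s^{\,\beta}g_{\hat s}(u).
\end{equation}

For $k\le m$, let $s_{k,m}=1-r_k/R_{k,m}$. Since $\rho_k=r_k/r_{k-1}$, the map $s\mapsto\hat s$ at a site $k\ge1$ sends $s_{k,m}$ to $R_{k,m}/R_{k-1,m}=s_{k-1,m}$. Define
\[
h_k(u)=\sum_{m=k}^Nw_m\Big(\frac{r_m}{R_{k,m}}\Big)^\beta g_{s_{k,m}}(u)\qquad(0\le k\le N).
\]
By \eqref{eqm}, $h_k\le1/\kappa$. Since $s_{k,k}=0$, the term $m=k$ of $h_k(u)$ vanishes for $u\ge1$. So for $u\ge M$ we have $h_N(u)=0$, and \eqref{sub} gives
\[
\E_\omega\big[h_k(\Psi_k(u))\big]\ge h_{k-1}(u)\qquad(1\le k\le N).
\]
Let $\tau=\inf\{k:V_k<M\}$. Then $(h_{k\wedge\tau}(V_{k\wedge\tau}))_{k\le N}$ is a submartingale, whence $\P^u_\omega\{\tau\le N\}\ge\kappa h_0(u)$ for every $u\ge0$.

From any state below $M$, the chain $V$ jumps to the absorbing state $0$ with probability at least $\kappa$. Thus $\P_\omega^u\{V_{N+1}=0\}\ge\kappa^2h_0(u)$. We conclude by summing over $u$, using \eqref{dual} and $\sum_ug_{s_{0,m}}(u)\ge1/(1-s_{0,m})=R_m$.
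\end{proof}

\begin{lem}\label{low2}
We have $\sum_{k=0}^Na_k(\beta)\le C_\beta W_N$.
\end{lem}

\begin{proof}
Write $a_k=a_k(\beta)$. Multiplying \eqref{eqm} by $a_k$ and summing over $k$ gives
\[
\sum_{k=0}^Na_k=\sum_{m=0}^Nw_mr_m^\beta\sum_{k=0}^ma_kR_{k,m}^{-\beta}.
\]
If $\beta<1$, the inner sum is at most $R_m^{1-\beta}/(1-\beta)$ by \eqref{int}. If $\beta=1$, it equals $1$ by \eqref{mu}. This settles both cases.

Let $\beta>1$, and choose $\eps\in(0,1)$ with $\eps^{\beta-1}\le(\beta-1)/2$. By \eqref{int}, the terms of \eqref{eqm} with $r_m<\eps r_k$ add up to at most
\[
(\eps r_k)^{\beta-1}\sum_{m>k}r_mR_{k,m}^{-\beta}\le\frac{\eps^{\beta-1}}{\beta-1}\le\frac12 .
\]
Discarding these terms, we obtain
\[
\sum_{k=0}^Na_k\le2\sum_{m=0}^Nw_mr_m^\beta\sum_{k\le m,\ r_k\le r_m/\eps}a_kR_{k,m}^{-\beta}.
\]
It remains to bound the inner sum by $C_\beta R_m^{1-\beta}$.

The indices with $R_k\ge R_m/2$ satisfy $a_k\le r_k\,(2r_m/(\eps R_m))^{\beta-1}$. Their contribution has the required order, because $\sum_{k\le m}r_kR_{k,m}^{-\beta}\le\frac{\beta}{\beta-1}r_m^{1-\beta}$ by \eqref{int}. The indices with $R_k<R_m/2$ satisfy $R_{k,m}>R_m/2$ and $a_k\le r_k$. They contribute at most $(R_m/2)^{1-\beta}$.
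\end{proof}

Letting $N\to\infty$ in these two lemmas proves the lower bound of Proposition \ref{key}.

\subsection{The upper bound}

By monotone convergence, it suffices to show for every $N$ that
\begin{equation}\label{goal}
1+\E_\omega[Z_0^N]\le C\sum_{k=0}^Na_k(\delta).
\end{equation}
Each of the three regimes needs its own argument.

\bigskip\noindent$\boxed{\delta>1}$

\smallskip
We must now control the loss in Jensen's inequality. This loss is not bounded when the resistances are irregular, but it will turn out to be bounded on average.

Fix $\eps\in(0,\frac12)$ such that $\eta:=2M^2\eps\le(\delta-1)/2$. For $0\le k\le m$, let
\[
Q_{k,m}=R_{k,m}+\Big(\frac2\eps-1\Big)r_m,\qquad x_{k,m}=\frac{r_k}{Q_{k,m}},\qquad t_{k,m}=1-x_{k,m}.
\]
Then $x_{m,m}=\eps/2$. As before, the map $s\mapsto\hat s$ at a site $k\ge1$ sends $t_{k,m}$ to $Q_{k,m}/Q_{k-1,m}=t_{k-1,m}$. Put
\[
\Gamma_{k,m}=M^2\sum_{j=k+1}^m\big(x_{j-1,m}^2+x_{j,m}^2\big),
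\qquad
D_{k,m}=\Big(\frac{Q_{m,m}}{Q_{k,m}}\Big)^\delta e^{\Gamma_{k,m}} .
\]
Let $I_k$ be the set of $m\in\{k,\dots,N\}$ such that $x_{j,m}\le\eps$ for all $k\le j\le m$. Note that $k\in I_k$, and that $t_{k,m}\ge\frac12$ for $m\in I_k$.

\begin{lem}\label{up1}
We have $\displaystyle 1+\E_\omega[Z_0^N]\le C\sum_{m\in I_0}r_m^\delta R_m^{1-\delta}e^{\Gamma_{0,m}}$.
\end{lem}

\begin{proof}
Define
\[
H_k(u)=\sum_{m\in I_k}D_{k,m}\,t_{k,m}^{\,u-\sigma}.
\]
We claim that there is $K>M$, depending only on $M$ and $\delta$, such that
\begin{equation}\label{super}
\E_\omega\big[H_k(\Psi_k(u))\big]\le H_{k-1}(u)\qquad\text{for }u\ge K,\ 1\le k\le N.
\end{equation}
Take $u>M$ and $m\in I_k$, and abbreviate $t=t_{k,m}$ and $\hat t=t_{k-1,m}$.

Suppose first that $m\in I_{k-1}$. The variable $S_k\log t-F_k\log\hat t$ takes its values in an interval of length $M|\log(t\hat t)|\le2M(x_{k,m}+x_{k-1,m})$. By \eqref{pgf} and Hoeffding's lemma,
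\[
\E_\omega\big[t^{\Psi_k(u)-\sigma}\big]\le\hat t^{\,u-\varphi}\exp\big(M^2(x_{k-1,m}^2+x_{k,m}^2)\big).
\]
Since $\hat t^{\,u-\varphi}=\hat t^{\,u-\sigma}(Q_{k,m}/Q_{k-1,m})^\delta$, the term $m$ on the left of \eqref{super} is at most the term $m$ on the right.

Suppose now that $m\notin I_{k-1}$. Then $\hat t<1-\eps$ and $R_{k,m}<r_{k-1}/\eps$. In particular, the sum of $r_m$ over all such $m$ is at most $r_{k-1}/\eps$. Because $m\in I_k$, comparison with an integral gives
\[
\Gamma_{k,m}\le\eta\sum_{j=k}^mx_{j,m}\le\eta\Big(1+\log\frac{Q_{k,m}}{Q_{m,m}}\Big).
\]
As $\delta-\eta\ge1$, we get $D_{k,m}\le e^\eta Q_{m,m}/Q_{k,m}$, and so
\[
D_{k,m}\,\hat t\le e^\eta\frac{Q_{m,m}}{Q_{k-1,m}}\le C\frac{r_m}{r_{k-1}} .
\]
Moreover, \eqref{pgf} gives $\E_\omega[t^{\Psi_k(u)-\sigma}]\le2^M\hat t^{\,u-M}\le2^M\hat t\,(1-\eps)^{u-M-1}$. Hence the indices $m\in I_k\setminus I_{k-1}$ contribute in total at most $C(1-\eps)^u$ to the left of \eqref{super}. If $K$ is large and $u\ge K$, this is at most $(1-\eps/2)^{u-\sigma}$, which is the term $m=k-1$ of $H_{k-1}(u)$. This proves \eqref{super}.

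For $u<K$ we have $H_k(u)\ge(1-\eps/2)^K$. Stopping the supermartingale $H_k(V_k)$ when $V$ first drops below $K$ therefore yields $\P_\omega^u\{V_N=0\}\le CH_0(u)$ for all $u\ge0$. Finally, \eqref{dual} gives
\[
1+\E_\omega[Z_0^N]\le C\sum_{m\in I_0}D_{0,m}\,2^MQ_{0,m}\le C\sum_{m\in I_0}r_m^\delta Q_{0,m}^{1-\delta}e^{\Gamma_{0,m}},
\]
and $Q_{0,m}\ge R_m$.
\end{proof}

The next lemma removes the factors $e^{\Gamma_{0,m}}$, and so completes the proof of \eqref{goal} for $\delta>1$.

\begin{lem}\label{up2}
We have $\displaystyle\sum_{m\in I_0}r_m^\delta R_m^{1-\delta}e^{\Gamma_{0,m}}\le C\sum_{n=0}^Nr_n^\delta R_n^{1-\delta}$.
\end{lem}

\begin{proof}
Let $\theta=\frac{\delta-1}{2(\delta+1)}$. For $m\in I_0$, let $n=n(m)$ be the smallest $j\in\{0,\dots,m\}$ such that
\[
\frac{r_j}{R_{j,m}}\ge\Big(\frac{r_m}{R_{j,m}}\Big)^\theta .
\]
It exists because $j=m$ qualifies. Using $x_{j,m}\le\min(\eps,r_j/R_{j,m})$ and \eqref{int}, we find
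\[
\sum_{j<n}x_{j,m}^2\le r_m^\theta\sum_{j<m}\frac{r_j}{R_{j,m}^{1+\theta}}\le\frac1\theta,
\qquad
\sum_{j=n}^mx_{j,m}^2\le\eps\Big(1+\log\frac{R_{n,m}}{r_m}\Big).
\]
Therefore $e^{\Gamma_{0,m}}\le C(R_{n,m}/r_m)^{(\delta-1)/2}$. By the definitions of $n$ and $\theta$,
\[
r_m^\delta e^{\Gamma_{0,m}}
\le Cr_mR_{n,m}^{\delta-1}\Big(\frac{r_m}{R_{n,m}}\Big)^{(\delta-1)/2}
\le Cr_mR_{n,m}^{\delta-1}\Big(\frac{r_n}{R_{n,m}}\Big)^{\delta+1}
=C\,r_n^{\delta+1}\frac{r_m}{R_{n,m}^2}.
\]
We also have $R_m^{1-\delta}\le R_n^{1-\delta}$, and $\sum_{m\ge n}r_mR_{n,m}^{-2}\le2/r_n$ by \eqref{int}. So the indices $m$ with a given value $n$ of $n(m)$ contribute at most $Cr_n^\delta R_n^{1-\delta}$.
\end{proof}

\bigskip\noindent$\boxed{\delta=1}$

\smallskip
Here $r_k(Z_k^N-\varphi)$ has no drift as long as $Z_k^N\ge M$. We use convex test functions, for which a bound on the variance is enough. For $1\le m\le k$, put
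\[
b_k=r_{k-1}+r_k,\qquad\Lambda_{m,k}=b_m+\dots+b_k,\qquad\nu_k=4(\mu_{k-1}+\mu_k).
\]

\begin{lem}\label{cover}
For every $k\ge1$,
\[
\sum_{m=1}^k\frac{\nu_m}{\Lambda_{m,k}}\ge1
\qquad\text{and}\qquad
\sum_{m=1}^{k-1}\frac{\nu_m}{\Lambda_{m,k}^2}\le\frac{16\nu_k}{b_k^2}.
\]
\end{lem}

\begin{proof}
Choose $l\in\{k-1,k\}$ with $r_l\ge b_k/2$. For $0\le j<k$, we have
\[
R_{j,l}\le R_{j,k}\le\Lambda_{j+1,k}\le2R_{j,k}\le4R_{j,l}.
\]
The first sum is thus at least $\sum_{j<k}\mu_j/R_{j,l}+4\mu_k/b_k$. This is at least $\sum_{j\le l}\mu_j/R_{j,l}$, which equals $1$. By \eqref{hardy}, the second sum is at most
\[
8\sum_{j<k}\frac{\mu_j}{R_{j,k}^2}\le8\sum_{j\le l}\frac{\mu_j}{R_{j,l}^2}\le\frac{16\mu_l}{r_l^2}\le\frac{16\nu_k}{b_k^2}.\qedhere
\]
\end{proof}

Let $K=M^2+8$, $A=32(K+M+1)$ and $\chi_L(y)=L/(L+y)$. For $k\ge0$ and $y\ge-Mr_k$, define
\[
f_k(y)=\varphi+y+A\sum_{m=1}^k\nu_m\,\chi_{A\Lambda_{m,k}}(y).
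\]
Since $A\Lambda_{m,k}\ge2Mr_k$, each function $\chi$ in this sum is convex and takes values in $(0,2]$ on that range. Put
\[
y_k(z)=r_k(z-\varphi),\qquad U_k(z)=\E_\omega[\Phi_1\circ\dots\circ\Phi_k(z)],\qquad U_0(z)=z .
\]
The functions $U_k$ are non-decreasing, and $U_k(z)=\E_\omega[U_{k-1}(\Phi_k(z))]$.

\begin{lem}\label{up3}
For all integers $k,z\ge0$, we have $U_k(z)\le f_k(y_k(z))$.
\end{lem}

\begin{proof}
For $k=0$ there is equality. Assume the bound for $k-1$, and let $\tilde f$ be $f_k$ without its term $m=k$.

Suppose first that $y:=y_k(z)\ge Kb_k$, which implies $z\ge M$. Let $Y=y_{k-1}(\Phi_k(z))$. Lemma \ref{step}(ii) and the relation $\sigma=\varphi+1$ give
\[
\E_\omega[Y]=y,\qquad
\mathrm{Var}_\omega(Y)=\mathrm{Var}_\omega(r_{k-1}F_k-r_kS_k)+yb_k\le M^2b_k^2+yb_k\le2yb_k .
\]
For $m<k$ and $L=A\Lambda_{m,k-1}$, we have $L+Y\ge L/2$ and
\[
\chi_L(Y)=\chi_L(y)-\frac{L(Y-y)}{(L+y)^2}+\frac{L(Y-y)^2}{(L+y)^2(L+Y)} .
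\]
Taking expectations, and using $A\ge8$ and $y\ge8b_k$, we get
\[
\E_\omega[\chi_L(Y)]-\chi_L(y)\le\frac{4yb_k}{(L+y)^2}
\le\frac{Ayb_k}{(L+y)(L+Ab_k+y)}=\chi_{L+Ab_k}(y)-\chi_L(y).
\]
As $L+Ab_k=A\Lambda_{m,k}$, we conclude that
\begin{equation}\label{high}
U_k(z)\le\E_\omega[f_{k-1}(Y)]\le\tilde f(y)\le f_k(y).
\end{equation}

Suppose now that $y:=y_k(z)<Kb_k$. Let $z^*$ be the smallest integer with $y^*:=y_k(z^*)\ge Kb_k$. Then $y^*\le(K+1)b_k$. By monotonicity and \eqref{high}, $U_k(z)\le U_k(z^*)\le\tilde f(y^*)$. Lemma \ref{cover} and the inequality $1-\chi_L(y^*)^2\le2y^*/L$ give
\[
\tilde f'(y^*)=1-\sum_{m<k}\frac{\nu_m}{\Lambda_{m,k}}\,\chi_{A\Lambda_{m,k}}(y^*)^2
\le\frac{\nu_k}{b_k}+\frac{2y^*}{A}\sum_{m<k}\frac{\nu_m}{\Lambda_{m,k}^2}\le\frac{2\nu_k}{b_k}.
\]
Since $\tilde f$ is convex and $0\le y^*-y\le(K+M+1)b_k$, it follows that
\[
\tilde f(y^*)-\tilde f(y)\le2(K+M+1)\nu_k\le\frac{A\nu_k}2\le A\nu_k\,\chi_{Ab_k}(y).
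\]
The last step uses $y\le Ab_k$. Thus $U_k(z)\le f_k(y)$ in this case too.
\end{proof}

Taking $k=N$ and $z=0$, we obtain
\[
\E_\omega[Z_0^N]=U_N(0)\le M+2A\sum_{m=1}^N\nu_m\le M+16A\sum_{m=0}^N\mu_m .
\]
Since $\mu_0=1$, this is \eqref{goal} for $\delta=1$.

\bigskip\noindent$\boxed{\delta<1}$

\smallskip
By Lemma \ref{step}(ii),
\[
r_{k-1}\E_\omega[Z_{k-1}^N]\le r_k\E_\omega[Z_k^N]+Mr_{k-1}+r_k .
\]
Summing over $1\le k\le N$ gives $\E_\omega[Z_0^N]\le(M+1)R_N$, which yields \eqref{goal}.

\bigskip
This completes the proof of Proposition \ref{key}, and with it that of Theorem \ref{main}.

\section{The critical drift for particular backgrounds}

We now prove Theorem \ref{cases}. Besides Theorem \ref{main}, we use the following consequence of Propositions \ref{speed} and \ref{key}:
\begin{equation}\label{mono}
v>0\quad\Longrightarrow\quad\Sigma(\beta)<\infty\ \text{ for every }\beta\ge\delta .
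\end{equation}

\begin{proof}[Proof of (a)]
The resistances $r_k=c_0/c_k$ are bounded away from $0$ and $\infty$. So for $\beta>1$, the term $a_k(\beta)$ is of exact order $(k+1)^{1-\beta}$. If $\delta>2$, Theorem \ref{main} gives $v>0$. If $\delta\le2$, then \eqref{mono} with $\beta=2$ excludes $v>0$.
\end{proof}

\begin{proof}[Proof of (b)]
By \eqref{mono}, it suffices to show that $\Sigma(2)=\infty$. Let $e_k=\E[a_k(2)]$. By stationarity, $\E[r_j^2/(r_iR_{i,j})]=e_{j-i}$ for $0\le i\le j$.

Fix $L\ge1$, and let $P=R_{0,L-1}$ and $Q=R_{L,2L-1}$. The Cauchy--Schwarz inequality gives
\[
\sum_{i=0}^{L-1}\sum_{j=L}^{2L-1}\frac{r_j^2}{r_iR_{i,j}}
\ge\frac1{P+Q}\cdot\frac{L^2}{P}\cdot\frac{Q^2}{L}
=L\,\psi\Big(\log\frac QP\Big),
\qquad\text{where }\psi(t)=\frac{e^{2t}}{1+e^t}.
\]
The variable $Q/r_L$ has the law of $P$, and $\log P$ is integrable. Hence $\E[\log(Q/P)]=L\,\E[\log\rho_0]\ge0$. Since $\psi$ is convex and increasing, the right side above has mean at least $L\psi(0)=L/2$.

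At most $\min(k,L)$ pairs $(i,j)$ in the double sum satisfy $j-i=k$. Therefore
\[
\sum_{k\ge1}\min\Big(\frac kL,1\Big)e_k\ge\frac12\qquad\text{for every }L\ge1.
\]
If $\sum_ke_k$ were finite, the left side would tend to $0$ as $L\to\infty$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\zeta_k=1/c_k$. For $\beta>1$,
\[
a_k(\beta)=c_0\,\zeta_k^\beta\,(\zeta_0+\dots+\zeta_k)^{1-\beta}.
\]
In this proof, constants may depend on the law of $c_0$.

Assume that $v>0$, so that $\Sigma(\beta)<\infty$ for $\beta=\max(\delta,2)$. Let $t$ be a median of $\zeta_0$. On the event $\{\zeta_0\le t\le\zeta_1\}$ we have $a_1(\beta)\ge2^{1-\beta}c_0\zeta_1$. By independence, both $c_0$ and $\zeta_0$ are integrable. Hence $\log\rho_0$ is integrable and centred, and (b) gives $\delta>2$.

For $k\ge1$, the event
\[
\{\zeta_0\le t,\ \zeta_1+\dots+\zeta_{k-1}\le2k\E[\zeta_0]\}
\]
has probability at least $\frac14$ and is independent of $\zeta_k$. On this event, $\zeta_k\ge k$ implies $a_k(\delta)\ge\zeta_k/C$. Thus $\sum_k\E[\zeta_0\un_{\{\zeta_0\ge k\}}]<\infty$, that is, $\E[\zeta_0^2]<\infty$.

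Conversely, assume the three conditions. The renewal function $\sum_{j\ge0}\P\{\zeta_1+\dots+\zeta_j\le s\}$ is at most $C(1+s)$. Integrating by parts and using $\delta>2$, we get for all $x>0$
\[
\sum_{j\ge0}\E\big[(x+\zeta_1+\dots+\zeta_j)^{1-\delta}\big]
\le C\int_0^\infty\frac{1+s}{(x+s)^\delta}\,ds\le C\big(x^{1-\delta}+x^{2-\delta}\big).
\]
For $k\ge1$, we drop $\zeta_0$ from the sum in $a_k(\delta)$ and condition on $\zeta_k=x$. This gives
\[
\Sigma(\delta)\le1+C\,\E[c_0]\,\E[\zeta_0+\zeta_0^2]<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (d)]
Let $\lambda=\E[\rho_0]$. If $\lambda<1$, then $\Sigma(\delta)\le\sum_k\lambda^k<\infty$, because $a_k(\delta)\le r_k$.

Otherwise, by \eqref{mono}, it suffices to show that $\Sigma(\beta)=\infty$ for every $\beta>1$. If $\lambda=\infty$, then already $\E[a_1(\beta)]=\infty$.

If $1\le\lambda<\infty$, let $\widehat\P$ be the law under which the $\rho_x$ are i.i.d.\ with the size-biased law of $\rho_0$. By Jensen's inequality,
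\[
\widehat\E[\log\rho_0]=\lambda^{-1}\E[\rho_0\log\rho_0]\ge\log\lambda\ge0 .
\]
At least one of these inequalities is strict, since $\rho_0$ is not almost surely $1$. So $\Xi=\sum_{j\ge0}1/r_j$ is finite $\widehat\P$-almost surely. Reversing the order of $\rho_1,\dots,\rho_k$ turns $R_k/r_k$ into $\sum_{j\le k}1/r_j$. Therefore, for all $k$,
\[
\E[a_k(\beta)]=\lambda^k\,\widehat\E\big[(R_k/r_k)^{1-\beta}\big]\ge\widehat\E\big[\Xi^{1-\beta}\big]>0,
\]
and the series diverges.
\end{proof}

\begin{proof}[Proof of (e)]
Let $g=2-\gamma\in(0,1)$. Take a stationary renewal process on $\Z$ whose gaps exceed $n$ with probability of exact order $n^{-1-g}$. Set $\rho_x=\frac12$ at its points and $\rho_x=1$ elsewhere. This background is ergodic. If $N_k$ is the number of points in $\{1,\dots,k\}$, then $r_k=2^{-N_k}$, and $\P\{N_k=0\}$ is of exact order $(k+1)^{-g}$.

If $N_k\le j$, then one of $j+1$ fixed disjoint intervals of length $\lfloor k/(j+1)\rfloor$ contains no point. Hence $\P\{N_k\le j\}\le C(j+1)^2k^{-g}$ for $k\ge1$, and so $\E[r_k]\le Ck^{-g}$.

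Since $(r_k)$ is non-increasing, we have $R_k\ge(k+1)r_k$. For $\beta>1$, it follows that
\[
\un_{\{N_k=0\}}(k+1)^{1-\beta}\le a_k(\beta)\le r_k\,(k+1)^{1-\beta}.
\]
Thus $\E[a_k(\beta)]$ is of exact order $k^{1-\beta-g}$, which is summable if and only if $\beta>\gamma$. Theorem \ref{main} gives $v>0$ for $\delta>\gamma$, and \eqref{mono} with $\beta=\gamma$ excludes $v>0$ for $\delta\le\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alili. Asymptotic behaviour for random walks in random environments. \emph{J. Appl. Probab.} 36 (1999), 334--349.

\bibitem{BS} A.-L. Basdevant and A. Singh. On the speed of a cookie random walk. \emph{Probab. Theory Related Fields} 141 (2008), 625--645. Numbering refers to arXiv:math/0611580.

\bibitem{Ba13} E. Bauernschubert. Perturbing transient random walk in a random environment with cookies of maximal strength. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 638--653.

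\bibitem{Ba15} E. Bauernschubert. On the speed of a one-dimensional random walk in a random environment perturbed by cookies of strength one. arXiv:1501.04013.

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres. Martin capacity for Markov chains. \emph{Ann. Probab.} 23 (1995), 1332--1346.

\bibitem{BW} I. Benjamini and D. B. Wilson. Excited random walk. \emph{Electron. Comm. Probab.} 8 (2003), 86--92.

\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.} 30 (1975), 145--168.

\bibitem{KP} E. Kosygina and J. Peterson. Excited random walks with Markovian cookie stacks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1458--1497.

\bibitem{KZ08} E. Kosygina and M. P. W. Zerner. Positively and negatively excited random walks on integers, with branching processes. \emph{Electron. J. Probab.} 13 (2008), 1952--1979.

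\bibitem{KZ13} E. Kosygina and M. P. W. Zerner. Excited random walks: results, methods, open problems. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.

\bibitem{MPV} T. Mountford, L. P. R. Pimentel and G. Valle. On the speed of the one-dimensional excited random walk in the transient regime. \emph{ALEA} 2 (2006), 279--296.

\bibitem{So} F. Solomon. Random walks in a random environment. \emph{Ann. Probab.} 3 (1975), 1--31.

\bibitem{Tr} N. Travers. Excited random walk in a Markovian environment. arXiv:1611.01681.

\bibitem{Ze} M. P. W. Zerner. Multi-excited random walks on integers. \emph{Probab. Theory Related Fields} 133 (2005), 98--122.

\end{thebibliography}

\end{document}
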